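\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{IP}{Isospectral problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\IsoD}{\mathrm{Iso}_{\mathrm{D}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

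\title[The topological type of isospectral sets]{The topological type of isospectral sets on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Isospectral sets, discrete spectrum, inner functions, Hilbert manifolds}
\subjclass[2020]{Primary 34A55, 57N20; Secondary 30J05, 34L40}

\begin{abstract}
We determine the topological type of the set of all potentials on the real line with a prescribed purely discrete spectrum. For semibounded Schr\"odinger operators with potentials in $H^{-1}_\loc$, this set is empty or homeomorphic to the Hilbert space $\ell^2$. For Dirac operators with potentials in $L^2_\loc$, it is empty or homeomorphic to the product of $\ell^2$ and a circle.
\end{abstract}

\maketitle

\section*{Results}

Let $V$ be a real distribution in $H^{-1}_\loc(\R)$ for which the quadratic form
\begin{align}\label{eqnForm}
 \int_\R |\psi'(x)|^2dx + V(|\psi|^2), \quad \psi\in C_c^\infty(\R),
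\end{align}
is bounded from below, and let $H_V$ be the Schr\"odinger operator defined by its closure. Given a discrete set $\sigma$ of reals, we write $\Iso(\sigma)$ for the set of all such $V$ for which $H_V$ has compact resolvent and spectrum $\sigma$. This set carries the topology of $H^{-1}_\loc(\R)$. Nothing is assumed about the behavior of $V$ at infinity.

\begin{IP}
Determine the space $\Iso(\sigma)$ up to homeomorphism.
\end{IP}

For the harmonic oscillator, the isospectral potentials that are asymptotically close to $x^2$ were described by McKean and Trubowitz \cite{MT}, Levitan \cite{Le}, and Chelkak, Kargaev and Korotyaev \cite{CKK}. Uniqueness theorems for general discrete spectra were obtained in \cite{ET}. Gesztesy and Simon \cite{GS} observed that on a half-line, the spectral measures of isospectral potentials form a convex set. They explained why this argument breaks down on the whole line, and asked whether the full isospectral set of $x^2$ is connected. For general $\sigma$, they suggested that there might be one or two components. Our main result gives the topological type for every $\sigma$.

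\begin{theorem}[Schr\"odinger operators]
If $\Iso(\sigma)$ is not empty, then it is homeomorphic to $\ell^2$. In particular, it is a contractible Hilbert manifold.
\end{theorem}

We deduce this from a result for the Dirac system
\begin{align}\label{eqnDirac}
 y_1' = \I k y_1 + \overline{q}\, y_2, \qquad y_2' = -\I k y_2 + q\, y_1,
\end{align}
with spectral parameter $k$ and a complex potential $q\in L^2_\loc(\R)$. Let $\IsoD(\Sigma)$ be the subspace of $L^2_\loc(\R)$ that consists of all $q$ for which the associated self-adjoint operator has compact resolvent and spectrum $\Sigma$. Here the topology is not trivial.

\begin{theorem}[Dirac operators]
If $\IsoD(\Sigma)$ is not empty, then it is homeomorphic to $\T\times\ell^2$, where the circle $\T$ acts by $q\mapsto cq$. If it contains real potentials, then these form a space with exactly two components. The components are exchanged by $q\mapsto -q$, and each is homeomorphic to $\ell^2$.
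\end{theorem}

Singular potentials are not responsible for these results, because all of them can be removed simultaneously by an isospectral deformation.

\begin{proposition}[Smoothing]
Each of the spaces above admits a homotopy $(\mathsf{H}_t)_{0\leq t\leq1}$ such that $\mathsf{H}_0$ is the identity and, for $t>0$, all values of $\mathsf{H}_t$ belong to $C^\infty(\R)$. Hence every subspace of a nonempty $\Iso(\sigma)$ that contains all of its smooth elements is contractible.
\end{proposition}

\begin{example}
The potentials with eigenvalues $1,3,5,\ldots$ form a copy of $\ell^2$, in which the locally integrable ones and the smooth ones form dense contractible subspaces. The potential $\log(1+|x|)+\E^x$ can be joined isospectrally to its mirror image, a case singled out as doubtful in \cite{GS}. For the Dirac system with $q(x)=x$, the loop $\E^{\I\theta}x$ generates the fundamental group of the isospectral set, and no real isospectral path leads from $x$ to $-x$.
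\end{example}

\begin{remark}
All statements about Schr\"odinger operators refer to the topology of $H^{-1}_\loc(\R)$. It is weaker than the topologies of $L^1_\loc$ and $C^k$ used on the half-line in \cite{GS}, and we prove nothing about those. Moreover, our homeomorphisms come from an abstract criterion and do not provide explicit coordinates.
\end{remark}

\subsection*{The coupling problem}
Our starting point is a theorem of Eckhardt \cite{Ec}. When the sum of $|\lambda|^{-1}$ over the spectrum is finite, any admissible sequence of coupling constants determines exactly one pair of entire functions, which play the role of the left and the right Weyl solution, and this pair depends continuously on the data. The finite nonzero admissible constants fill a product of half-lines. For infinite spectra, this product is homeomorphic to $\ell^2$ by \cite{An}. For Schr\"odinger and Dirac operators, the constants are no longer free, since the local regularity of the potential imposes infinitely many nonlinear constraints on them. The theorems say that the resulting space is nevertheless a copy of $\ell^2$, apart from the gauge circle, and this without any summability assumption on the spectrum.

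\subsection*{The method}
An isospectral potential amounts to a factorization $\Theta=f_-f_+$ of an inner function into a left and a right part. The possible functions $\Theta$ form a convex set, for the same reason as in \cite{GS}. We approximate each factorization by one whose left part is a finite Blaschke product times an explicit function. The obstacle is that finitely many zeros of $f_-$ cannot be selected continuously. We therefore round fractional selections by averaging polynomials, and accept that the outcome no longer divides $\Theta$. The spectrum is then restored exactly by solving a Nehari problem.

This last step rests on the formulas of Adamyan, Arov and Krein \cite{AAK} and on the maximum entropy principle \cite{DG}, whose short proofs we include in the form needed. The rounding combines systematic sampling with the familiar fact that averages of interlacing polynomials have real roots; see \cite{MSS}. The conclusion is drawn from theorems of Hanner \cite{Ha} and Toru\'nczyk \cite{To}.

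\section*{Proofs}

We use the Hardy spaces of the upper half-plane and the Riesz projections $\Pi_\pm$ onto $H^2$ and $H^2_-=\overline{H^2}$; see \cite{Ni} for the standard facts. We write $f^\#(k)=\overline{f(\overline{k})}$, and $C$ denotes absolute constants. Each $f\in H^\infty+H^2$ has the form $f(k)=\int\check f(x)\E^{\I kx}dx$ with a distribution $\check f$ supported on $[0,\infty)$. For $a>0$, set
\begin{align*}
 \|f\|_a=\sqrt{2\pi}\,\|\check f\|_{L^2(-\infty,a)}\in[0,\infty].
\end{align*}
The symbols $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are reserved for the usual norms on $\R$. One has $\|f\|_a\leq\|f\|_2$ and $\|gf\|_a\leq\|g\|_\infty\|f\|_a$ for $g\in H^\infty$. If $\|f\|_a$ is finite and a bounded sequence $g_n\in H^\infty$ tends to zero at each point of the open half-plane, then $\|g_nf\|_a\to0$, by Plancherel's theorem on the line $\im k=1$. We call $f$ {\em regular} if $\|f\|_a$ is finite for all $a$.

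Let $\cR$ be the set of regular functions in $H^\infty$ that are continuous up to $\R$. Convergence in $\cR$ means bounded and locally uniform convergence on the closed half-plane, together with convergence in all seminorms $\|\cdot\|_a$. Let $\cX=L^2(\R)\cap C_0(\R)$ with the norm $\|\cdot\|_2+\|\cdot\|_\infty$. Multiplying $\check h$ by a dilate of a fixed smooth cutoff function, we may split every $h\in\cR$ as
\begin{align}\label{eqnSplit}
 h=h_1+\E^{\I ak}h_2, \qquad h_1\in\cX\cap H^2, \quad h_2\in H^\infty, \quad \|h_j\|_\infty\leq C\|h\|_\infty,
\end{align}
where $h_1\in\cX$ depends continuously on $h$ and $a$. In particular, $h(\I y)\to0$ as $y\to\infty$.

All inner functions are understood to be analytic across $\R$. If $J$ is inner, then so is each of its divisors, and the elements of $K_J=H^2\ominus JH^2$ are analytic across $\R$. If $|J'|\leq M$ on $\R$, then the reproducing kernels show that $K_J\subset\cX$ and
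\begin{align}\label{eqnBern}
 \|G\|_\infty\leq\sqrt{M}\,\|G\|_2, \quad G\in K_J.
\end{align}
For a Blaschke product, $|J'(0)|$ is the sum of $2\,\im\zeta/|\zeta|^2$ over its zeros. By Julia's lemma, inner functions with $J(0)=1$ tend to one in the open half-plane as $J'(0)\to0$.

Many objects will depend on a parameter $p$ in a metric space. If a requirement on a real number is met by all sufficiently large (or small) values, uniformly near each $p$, then a partition of unity provides an admissible value that is continuous in $p$. We refer to this as {\em choosing continuously}. The local uniformity can be tested along sequences.

For $\im k>0$, let $y_\pm$ be a nontrivial solution of \eqref{eqnDirac} that is square integrable near $\pm\infty$. The functions
\begin{align*}
 f_-(k)=\frac{y_{-,1}(0)}{y_{-,2}(0)}, \qquad f_+(k)=\frac{y_{+,2}(0)}{y_{+,1}(0)}
\end{align*}
are analytic and bounded by one. Replacing $q$ by $cq$ with $c\in\T$ turns them into $\overline{c}f_-$ and $cf_+$. Fix $\Sigma$ such that $\IsoD(\Sigma)$ is not empty, and let $\cW$ be the set of regular inner functions $\Theta$ with
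\begin{align*}
 \{k\in\R\,|\,\Theta(k)=1\}=\Sigma.
\end{align*}

\begin{lemma}\label{lemDict}
The map $q\mapsto(f_-,f_+)$ is a homeomorphism from $\IsoD(\Sigma)$ onto the set of pairs of inner functions in $\cR$ with $f_-f_+\in\cW$. The space $\IsoD(\Sigma)$ is completely metrizable, and $\cW$ is an absolute retract.
\end{lemma}

\begin{proof}
We use Krein's inverse theory in the following form; see \cite{De}, and also \cite{AHM}, \cite{MP}. The identity
\begin{align}\label{eqnKrein}
 \frac{1+f_+(k)}{1-f_+(k)}=1+2\int_0^\infty\Phi(x)\E^{\I kx}dx,
\end{align}
read in the sense of distributions, defines a homeomorphism $q\mapsto\Phi$ from $L^2_\loc[0,\infty)$ onto the set of those $\Phi\in L^2_\loc[0,\infty)$ for which $\phi\mapsto\phi+\Phi*\phi$ is strictly positive on $L^2(0,a)$ for all $a$. Here $\Phi(-x)=\overline{\Phi(x)}$. Moreover, $q$ is smooth on $[0,\infty)$ whenever $\Phi$ is.

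One passes between $\check f_+$ and $\Phi$ by summing a Volterra series, which is a homeomorphism of $L^2_\loc[0,\infty)$ and preserves smoothness. If $f_+$ is any regular function bounded by one, then the operator above is non-negative, because \eqref{eqnKrein} has positive real part. It is a compact perturbation of the identity. It is also injective, since the translates of a null vector would span an infinite dimensional kernel on a longer interval. Treating the left half-line by reflection, we conclude that $q\mapsto(f_-,f_+)$ is a homeomorphism from $L^2_\loc(\R)$ onto the pairs of regular functions bounded by one, equipped with the seminorms $\|\cdot\|_a$.

Put $\Theta=f_-f_+$. Up to a constant factor, $F=(1+\Theta)/(1-\Theta)$ is the trace of the Weyl matrix of \eqref{eqnDirac}. Hence $q\in\IsoD(\Sigma)$ if and only if the Herglotz measure of $F$ has support $\Sigma$, that is, $\Theta\in\cW$. In this case $f_\pm$ are inner.

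By Montel's theorem, convergence in the seminorms implies locally uniform convergence in the open half-plane, and thus vague convergence of the Herglotz measures. The condition that the measure vanishes off $\Sigma$ is therefore closed, and under this condition the point masses are continuous. So $\IsoD(\Sigma)$ is a $G_\delta$ set. For a convergent sequence in $\cW$, the functions $F$ converge locally uniformly off $\Sigma$ and their residues converge to nonzero limits. Thus the functions $\Theta$ converge locally uniformly across $\R$. The same then holds for $f_\pm$, by reflection and the inequality $|f_\pm|\geq|\Theta|$ in the upper half-plane.

Finally, $\Theta\mapsto F$ identifies $\cW$ with a convex subset of $L^2_\loc[0,\infty)$, as in \eqref{eqnKrein}. Such a set is an absolute retract by Dugundji's theorem \cite{Du}.
\end{proof}

From now on we identify potentials with pairs. Real potentials correspond to pairs with the symmetry $f(-\overline{k})=\overline{f(k)}$, for which $f_-(0)=\pm1$. All constructions below preserve this symmetry. They therefore also cover the {\em real case}, in which we restrict all spaces, including $\cW$, to symmetric functions.

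The next lemma produces an isospectral pair from a function $g$ that divides $\Theta$ only approximately.

\begin{lemma}\label{lemAAK}
Let $\Theta\in\cW$ and let $g\in\cR$ be inner. Suppose that $\varphi=\overline{g}\Theta$ can be written on $\R$ as $h+r$ with $h\in\cR$ and $r\in\cX$. Then there is a pair $\sR(\Theta,g)=(\hat f_-,\hat f_+)$ in $\IsoD(\Sigma)$, which depends continuously on $(g,h,r)$ and is independent of the decomposition of $\varphi$, such that
\begin{align}\label{eqnEnt}
 \|\hat f_--g\|_2^2+\|\hat f_+-\varphi\|_2^2\leq C\int_\R\log\frac{1}{1-|\psi|^2}\,dk
\end{align}
whenever $\varphi-\psi\in H^\infty$ and $|\psi|\leq1$. Moreover, $\sR(\Theta,cg)=(c\hat f_-,\overline{c}\hat f_+)$ for $c\in\T$.
\end{lemma}

\begin{proof}
The Hankel operator $\Gamma\phi=\Pi_-(\varphi\phi)=\Pi_-(r\phi)$ on $H^2$ is a contraction, and it is compact by Hartman's theorem. We claim that $\|\Gamma\|<1$. Otherwise, the Toeplitz operator $T_\varphi$ has a nontrivial kernel. Its range is closed because $T_\varphi^*T_\varphi=I-\Gamma^*\Gamma$, so it is onto by Coburn's lemma. Then $T_\varphi^*$ is bounded below. But for the normalized reproducing kernel $e_y$ at $\I y$, we have $\|T_\varphi^*e_y\|_2\leq|h(\I y)|+\|re_y\|_2\to0$ as $y\to\infty$, a contradiction.

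Thus there are unique $\alpha\in H^2$ and $B\in H^2_-$ with
\begin{align*}
 B=\Pi_-r+\Gamma\alpha, \qquad \alpha=\Gamma^*B.
\end{align*}
They depend continuously on $r$. They do not depend on the decomposition, since $H^\infty\cap L^2\subset H^2$. With $A=1+\alpha$, the equations say that
\begin{align*}
 N=\varphi A-B\in H^\infty+H^2, \qquad D=\overline{A}-\varphi\overline{B}\in1+H^2.
\end{align*}
The function $AD+\overline{B}N=|A|^2-|B|^2$ is real and belongs to $1+H^1+H^2$, so it equals one. As $N=\varphi\overline{D}$, we get $|AD-1|=|B||D|<|AD|$. Hence $\re(AD)\geq1/2$ on $\R$, and thus in the half-plane. It follows that $A$ and $D$ are outer.

Next, $gB=\Theta A-gN$ and $g\overline{\alpha}=\Theta\overline{B}+g(D-1)$ belong to $H^2$. So $gB$ and $\alpha$ lie in $K_g$, and all our functions are analytic across $\R$. Since $|B|<|A|$, the function $A-gB$ is outer, and neither it nor $D$ has real zeros. Therefore
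\begin{align}\label{eqnPair}
 \hat f_-=\frac{g\overline{A}-\overline{B}}{A-gB}, \qquad \hat f_+=\frac{\varphi A-B}{\overline{A}-\varphi\overline{B}}
\end{align}
are inner. Multiplying out gives
\begin{align*}
 1-\hat f_-\hat f_+=\frac{1-\Theta}{D(A-gB)},
\end{align*}
so $\hat f_-\hat f_+$ equals one precisely on $\Sigma$. Comparing arguments in \eqref{eqnPair}, we find on $\R$ that
\begin{align}\label{eqnPoint}
 |\hat f_--g|,\ |\hat f_+-\varphi|\leq2|1-1/A|+\pi|B/A|\leq2|\alpha|+\pi|B|.
\end{align}
Thus $\hat f_--g$ and $\hat f_+-h$ belong to $H^2$, and by dominated convergence they depend continuously on the data in $L^2$. In particular, $\hat f_\pm$ are regular, and Lemma~\ref{lemDict} applies. The behavior under $g\mapsto cg$ is read off from \eqref{eqnPair}.

To prove \eqref{eqnEnt}, we may assume that the integral is finite, so that $\psi\in L^2$. Then $N_\psi=\psi A-B\in H^2$ and $D_\psi=\overline{A}-\psi\overline{B}\in1+H^2$ satisfy
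\begin{align*}
 AD_\psi=1-\overline{B}N_\psi, \qquad |D_\psi|^2-|N_\psi|^2=1-|\psi|^2.
\end{align*}
As before, $\re(AD_\psi)\geq1/2$. Since $\overline{B}N_\psi\in H^1$, the function $\log(AD_\psi)$ belongs to $H^1$ and has integral zero. Consequently,
\begin{align*}
 \int_\R\log|A|^2dk=-\int_\R\log|D_\psi|^2dk\leq\int_\R\log\frac{1}{1-|\psi|^2}\,dk.
\end{align*}
It remains to use \eqref{eqnPoint} together with $|B/A|^2\leq\log|A|^2$ and $|1-1/A|^2\leq2\,\re(1-1/A)$. Here the non-negative functions $\re(1-1/A)$ and $\log|A|$ have the same integral, because their Poisson integrals at $\I y$ differ by $\OO(|\alpha(\I y)|^2)=o(1/y)$.
\end{proof}

We now introduce the functions $g$ to which this lemma will be applied. Let $\cB_n$ be the set of polynomials $P$ of degree at most $n$ with $P(0)=1$ and without zeros in $\im k>-1/n$. It is compact and semialgebraic. Hence the space
\begin{align*}
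 \cB=\bigcup_{n\in\N}\cB_n\times[n,n+1]
\end{align*}
is locally a polyhedron. It is contractible, as one sees by deforming $P(k)$ to $P(sk)$ with $0\leq s\leq1$. So $\cB$ is an absolute retract.

Finite Blaschke products $P^\#/P$ are not regular, and we need a further factor. Put
\begin{align*}
 v(k)=\frac{\E^{\I k}-1}{2\I k}, \qquad u(k)=\frac{\E^{\I k}-v(k)}{1-v(k)}.
\end{align*}
We have $v\in H^2$ and $|v|\leq1/2$, as well as $\E^{\I k}\overline{v}=v$ on $\R$. Thus $u$ is inner, with $u(0)=1$ and with bounded derivative on $\R$, and $u-\E^{\I k}=\OO(1/k)$. Since $u(\I y)\sim-1/(2y)$, it is a Blaschke product. Its zeros satisfy $\E^{\I k}(1-2\I k)=1$, so their imaginary parts tend to infinity. Write $u=\beta_1\beta_2\cdots$, where $\beta_n(0)=1$ and $\beta_n$ has either one imaginary zero or two zeros $\zeta$ and $-\overline{\zeta}$. We set $u_\infty=1$ and
\begin{align*}
 u_N(k)=\beta_n((n-N)k)\prod_{j>n}\beta_j(k), \quad n-1\leq N\leq n.
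\end{align*}
These functions depend continuously on $N\in[0,\infty]$, locally uniformly in $k$. For finite $N$ the quotient $u_N/u$ is rational, and so
\begin{align}\label{eqnuN}
 u_N\in c\,\E^{\I k}+H^2 \quad\text{for some }c\in\T.
\end{align}
For a sequence $\bN=(N_j)_{j\in\N}$, we write $U_\bN=\prod_ju_{N_j}$.

\begin{lemma}\label{lemDiv}
Let $J$ range over the functions $u_N$, or over the functions $P^\#/P$ with $P\in\cB_n$ for a fixed $n$. Every $h\in\cR$ can be written as $h=J\tilde h+\Delta$ with $\tilde h\in\cR$ and $\Delta\in K_J$, in such a way that $\tilde h\in\cR$ and $\Delta\in\cX$ depend continuously on $h$ and $J$.
\end{lemma}

\begin{proof}
The derivatives $J'$ are uniformly bounded on $\R$. We claim that for each $\eps>0$ there is a $\lambda>0$ such that, for all $J$, the function $\E^{\I\lambda k}$ belongs to $JH^\infty$ up to a remainder of norm at most $\eps$ in $\cX\cap H^2$. This property passes to divisors and to products of boundedly many factors. For a single zero $\zeta$ with $\im\zeta$ bounded below, take the remainder $\E^{\I\lambda\zeta}(\zeta-\overline{\zeta})/(k-\overline{\zeta})$. For $J=u$, use $\E^{\I k}=u(1-v)+v$ and take the remainder $u\,\Pi_-(\overline{u}v\E^{\I(\lambda-1)k})\in K_u$. It tends to zero in $L^2$ as $\lambda\to\infty$, and thus in $\cX$ by \eqref{eqnBern}. This proves the claim.

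Now apply \eqref{eqnSplit} with $a+\lambda$ in place of $a$. We see that $\overline{J}h$ belongs to $\overline{J}h_1+\E^{\I ak}H^\infty$, up to an error of norm at most $C\eps\|h\|_\infty$ in $L^2$. So we may define $\Delta=J\,\Pi_-(\overline{J}h)\in K_J$, where $\Pi_-$ annihilates $H^\infty$, and $\tilde h=(h-\Delta)/J$. Since $\overline{J}h_1$ is continuous in $L^2$ and $\eps$ is arbitrary, $\Delta$ is continuous in $L^2$ and $\tilde h$ is continuous in each seminorm $\|\cdot\|_a$. Uniform convergence of the remainders follows from \eqref{eqnBern}, applied to the product of two functions $J$.
\end{proof}

\begin{lemma}\label{lemU}
Let $h\in\cR$ and $\eps>0$ depend continuously on $p$. Then there are numbers $n_j$ and an inner function $W\in\cR$, depending continuously on $p$, with the following property. Whenever $n_j\leq N_j<\infty$ for all $j$, the function $U_\bN$ is inner and
\begin{align*}
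 h=WU_\bN Y+\Delta, \qquad Y\in H^\infty, \quad \Delta\in\cX\cap H^2, \quad \|\Delta\|_\cX\leq\eps.
\end{align*}
Moreover, $U_\bN\in\cR$, $WY\in\cR$ and $\Delta\in\cX$ depend continuously on $p$ and $\bN$.
\end{lemma}

\begin{proof}
Starting from $h_0=h$, use Lemma~\ref{lemDiv} to write $h_{j-1}=u_{M_j}h_j+\Delta_j$. The remainder $\Delta_j$ is continuous in $p$ and in $(M_1,\ldots,M_j)\in[0,\infty]^j$, and it vanishes for $M_j=\infty$. By compactness, we can choose $m_j$ continuously such that $\|\Delta_j\|_\cX\leq2^{-j}\eps$ whenever $M_j\geq m_j$, regardless of the other $M_i$. We also require that, for such $M_j$, the function $u_{M_j}$ has no zeros in $|k|\leq j$ and satisfies $|u_{M_j}'(0)|\leq2^{-j}$. Then the product of the $u_{M_j}$ converges locally uniformly on the closed half-plane, uniformly in the $M_j$. It divides $h-\Delta$, where
\begin{align*}
 \Delta=\sum_{j\in\N}u_{M_1}\cdots u_{M_{j-1}}\Delta_j.
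\end{align*}
Now take $M_{2j-1}=m_{2j-1}$ and $M_{2j}=N_j$. Let $n_j=m_{2j}$ and $W=\prod_ju_{m_{2j-1}}$.

If $m$ is an integer with $N_1,\ldots,N_j\leq m$, then $u_m^j$ divides $U_\bN$, and $\|u_m^j\|_a$ is finite for $a<j$ by \eqref{eqnuN}. This shows that $U_\bN$ is regular and continuous in $\cR$. The same argument applies to $W$, and then to $WY$.
\end{proof}

Let $\cZ$ be the space of pairs in $\IsoD(\Sigma)$ with $f_-(0)=1$. The action of $\T$ shows that $\IsoD(\Sigma)$ is homeomorphic to $\T\times\cZ$; in the real case, $\T$ is replaced by $\{\pm1\}$. The topology of $\cZ$ is induced by the metric
\begin{align*}
 d(f,\tilde f)=\min_{c\in\T}\,\sup_{a\geq1}\,\min\bigl\{1/a,\ \|cf_--\tilde f_-\|_a+\|\overline{c}f_+-\tilde f_+\|_a\bigr\}.
\end{align*}
Apply Lemma~\ref{lemU} with $h=p=\Theta\in\cW$ and $\eps=1$ to get functions $n_j(\Theta)$. The space
\begin{align*}
 \cP=\{(\Theta,\bN,P,m)\,|\,\Theta\in\cW,\ n_j(\Theta)\leq N_j<\infty,\ (P,m)\in\cB\}
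\end{align*}
is homeomorphic to $\cW\times[0,\infty)^\N\times\cB$, so it is an absolute retract. By Lemmas~\ref{lemDiv} and~\ref{lemU}, the function $g=U_\bN P^\#/P$ satisfies the hypothesis of Lemma~\ref{lemAAK}, with data that are continuous on $\cP$. Normalizing $\sR(\Theta,g)$ by the action of $\T$, we obtain a continuous map
\begin{align*}
 \Lambda\colon\cP\to\cZ.
\end{align*}
Our aim is to construct approximate right inverses of $\Lambda$. The following lemma is the substitute for a continuous selection of zeros.

\begin{lemma}\label{lemRound}
Let $F$ be a Blaschke product that depends continuously on $p$, locally uniformly on the closed half-plane. Suppose that its zeros are bounded in every vertical strip, locally uniformly in $p$, and let $E\geq2$ be continuous in $p$. Then there is an element $(P,m)\in\cB$, depending continuously on $p$, such that
\begin{align*}
 P=P_*\,\rho_-\rho_+.
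\end{align*}
Here $P_*$ is a polynomial with $P_*(0)=1$, and $P_*^\#/P_*$ is an inner divisor of $F$ that contains all zeros with $|\re\zeta|\leq E-1$. The rational functions $\rho_\pm$ have no zeros or poles in the closed upper half-plane, and they satisfy $\rho_\pm(0)=1$ and
\begin{align}\label{eqnRho}
 \biggl|\frac{\rho_\pm'(k)}{\rho_\pm(k)}\biggr|\leq\frac{C}{|k\mp E|}, \quad \im k\geq0.
\end{align}
The individual factors are not claimed to be continuous in $p$.
\end{lemma}

\begin{proof}
Denote the zeros of $F$, with multiplicity, by $\zeta=\xi+\I\eta$. Choose $\delta\in(0,1/2]$ continuously such that the sum of $\delta/\eta$ over all zeros with $||\xi|-E|\leq1$ is at most $1/2$. We describe the contribution to $P$ of the zeros with $\xi\geq0$. Those with $\xi<0$ are treated symmetrically, and the product of all contributions is normalized at $k=0$.

A zero with $\xi<E-\delta$ contributes the factor $k-\overline{\zeta'}$, where $\zeta'=\zeta+\max(0,\xi-E+2\delta)$. A zero with $|\xi-E|\leq\delta$ receives the weight $(E+\delta-\xi)/(2\delta)$. Let $M(y)$ be the total weight of the zeros with $\eta\leq y$. For $0\leq s<1$, put
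\begin{align}\label{eqnQs}
 Q_s(z)=\exp\int_0^\infty\lfloor M(y)+s\rfloor\biggl(\frac1y-\frac1{y+z}\biggr)dy, \qquad Q(z)=\int_0^1Q_s(z)\,ds.
\end{align}
Since the weights are at most one, $Q_s$ is the product of the factors $1+z/\eta$ over some of the weighted zeros. The weighted zeros jointly contribute the polynomial $Q(\I(E-k))$.

Formula \eqref{eqnQs} shows that $Q$ depends continuously on the weights and on the heights $\eta$. A zero of weight zero has no effect. A zero of weight one multiplies every $Q_s$ by $1+z/\eta$, which matches the contribution of $\zeta'=E+\I\eta$ up to a constant. Thus $P$ is continuous in $p$.

The difference $\lfloor M+s\rfloor-\lfloor M\rfloor$ takes only the values zero and one. By \eqref{eqnQs}, the argument of $Q_s(z)/Q_0(z)$ therefore lies between $0$ and $\arg z$ when $|\arg z|<\pi$. The same then holds for the average $Q/Q_0$, which in particular does not vanish there. Hence $\log(Q/Q_0)$ has bounded imaginary part on the slit plane, and its derivative is bounded by $C/|z|$ for $\re z\geq0$. Moreover, $Q(z)>0$ when $z>-\eta$ for all weighted zeros. So the degree of $P$ is locally bounded and its zeros stay locally uniformly below the real axis. This allows us to choose $m$ continuously.

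Let $P_*$ have the zeros $\overline{\zeta}$, where $\zeta$ runs through the zeros with $\xi<E-\delta$, those selected by $Q_0$, and their counterparts for $\xi<0$. For the selected zeros, put $\zeta'=E+\I\eta$. Then $\rho_+$ is a constant multiple of
\begin{align*}
 \frac{Q(\I(E-k))}{Q_0(\I(E-k))}\prod\frac{k-\overline{\zeta'}}{k-\overline{\zeta}}.
\end{align*}
For a nontrivial factor of the product, we have $|\zeta-\zeta'|\leq\delta$ and $|\re\zeta'-E|\leq2\delta\leq\eta$. For $\im k\geq0$ this gives $|k-\overline{\zeta}|\geq\eta$ and $|k-\overline{\zeta'}|\geq|k-E|/2$. The logarithmic derivative of the factor is thus bounded by $2\delta/(\eta|k-E|)$, and summation yields \eqref{eqnRho}.
\end{proof}

\begin{lemma}\label{lemMain}
There is a continuous map that assigns to $f\in\cZ$ and $t\in(0,1]$ a point $(\Theta,\bN,P,m)\in\cP$, with $\Theta=f_-f_+$, such that the following holds. If $N_j\leq N_j'<\infty$ for all $j$, with equality for $j\leq1/t+1$, then $\hat f=\Lambda(\Theta,\bN',P,m)$ satisfies
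\begin{align*}
 d(\hat f,f)\leq t, \qquad \min_{c\in\T}\|\hat f_--c\,U_{\bN'}P^\#/P\|_2\leq1.
\end{align*}
\end{lemma}

\begin{proof}
Put $p=(f,t)$, $a=1/t$ and $\eps=\eps_0t$, where $\eps_0$ is a small absolute constant. We write $\OO(\eps)$ for a function whose norms in $L^2$ and $L^\infty$ are at most $C\eps$.

{\em Step 1; replacing $f_-$ by a Blaschke product.}
Let $f_\mu$ be the transform of the restriction of $\check f_-$ to $(0,\mu)$, and put $\Delta_1=f_\mu-\mu/(1-\I k)$. Choose $\mu\in(0,1]$ continuously so that $\|\Delta_1\|_\cX\leq\eps$. Then
\begin{align}\label{eqnX}
 f_--\Delta_1=\frac{\mu}{1-\I k}+\E^{\I\mu k}Y_1, \qquad Y_1\in H^\infty,\quad \|Y_1\|_\infty\leq2.
\end{align}
This function is continuous on the closed half-plane, and its modulus on $\R$ is $1+\OO(\eps)$. We factor it as $oF$, with the outer function $o=\exp(2\Pi_+\log|f_--\Delta_1|)$. Then $1/2\leq|o|\leq2$, the function $F$ is inner, and
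\begin{align*}
 \|o-1\|_2+\|F-f_-\|_2\leq C\eps.
\end{align*}
By \eqref{eqnX}, $F$ has no exponential factor and its zeros satisfy $\mu\,\E^{\mu\,\im\zeta}\leq2|1-\I\zeta|$. It depends continuously on $p$ in the open half-plane, and also across $\R$ because $|F|\geq|f_--\Delta_1|/2$. Thus $F$ satisfies the assumptions of Lemma~\ref{lemRound}. Let $c=F(0)$.

{\em Step 2; the choice of $\bN$.}
By Lemma~\ref{lemU}, applied to $f_+$, we can choose $W$ and $N_j\geq n_j(\Theta)$ continuously such that, for all $\bN'\geq\bN$ and $U=U_{\bN'}$,
\begin{align*}
 f_+=WUY+\OO(\eps), \qquad \|Y\|_\infty\leq2.
\end{align*}
By increasing the $N_j$, we can make $U'(0)$ as small as we wish for all these $U$. We may therefore also assume that
\begin{align*}
 \|(U-1)W\|_a+\|(U-1)f_-\|_a\leq\eps.
\end{align*}
Note that
\begin{align}\label{eqnTheta}
 \Theta=oFWUY+\OO(\eps).
\end{align}

{\em Step 3; the choice of $P$.}
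For a number $E$ to be fixed shortly, take $P$ from Lemma~\ref{lemRound}. Write $b=P^\#/P$, $\rho=\rho_-\rho_+$ and $F=c\,\tau P_*^\#/P_*$, so that $\tau$ is inner with $\tau(0)=1$. With $\ell=\eps^2$ and an integer $\nu$, define the rational functions
\begin{align*}
 \omega_\pm(k)=\frac{\rho_\pm(k)}{\rho_\pm(k+\I\ell)}\biggl(\frac{k\mp E}{k\mp E+\I\ell}\biggr)^\nu, \qquad \omega=\omega_-\omega_+\in H^\infty.
\end{align*}
For real $k$ and $w=\ell/|k\mp E|$, integrating \eqref{eqnRho} along a vertical segment gives
\begin{align*}
 \log|\omega_\pm(k)|\leq C\operatorname{arsinh}w-\frac{\nu}{2}\log(1+w^2).
\end{align*}
We fix the absolute constant $\nu$ so large that the right-hand side never exceeds $1/20$. The same integration gives $|\log\omega_\pm(k)|\leq C\operatorname{arsinh}w$. Consequently,
\begin{align}\label{eqnOmega}
 |\omega|^2\leq\E^{1/5}, \qquad \|\log\omega\|_2+\|\omega^2-1\|_2\leq C\sqrt{\ell}=C\eps.
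\end{align}
The purpose of $\omega$ is that the unimodular function
\begin{align*}
 \vartheta(k)=\frac{\rho(k)\overline{\omega(k)}}{\overline{\rho(k)}\omega(k)}=\frac{\rho(k+\I\ell)}{\overline{\rho(k+\I\ell)}}\prod_\pm\biggl(\frac{k\mp E+\I\ell}{k\mp E-\I\ell}\biggr)^\nu, \quad k\in\R,
\end{align*}
satisfies $\|\vartheta'\|_\infty\leq C/\ell$ and $\|\vartheta'\|_2\leq C/\sqrt{\ell}$. Put $\lambda=\eps^{-3}$ and convolve $\vartheta$ with $\lambda\kappa(\lambda\,\cdot\,)$, where $\kappa$ is a fixed Schwartz function with integral one and Fourier support in $[-1,1]$. This changes $\vartheta$ by at most $C\|\vartheta'\|/\lambda$ in either norm, so
\begin{align}\label{eqnBand}
 \E^{\I\lambda k}\vartheta=Z+\OO(\eps), \qquad Z\in H^\infty, \quad \|Z\|_\infty\leq C.
\end{align}
Split $W=W_1+\E^{\I(a+\lambda)k}W_2$ as in \eqref{eqnSplit}. We claim that $E$ can be chosen continuously so that
\begin{align}\label{eqnE}
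 \|W_1(\vartheta-1)\|_\cX+\|W(\tau-1)\|_a+\|U(cb-F)\|_a\leq\eps
\end{align}
for all $\bN'$ as in the statement.

To see this, let $p_n\to p$ and $E_n\to\infty$, and take any factorizations as in Lemma~\ref{lemRound}. By \eqref{eqnRho}, the functions $\rho$, $\omega$ and $\vartheta$ tend to one locally uniformly on $\R$, which settles the first term. The derivatives $F'(0)$ converge, and the limit of the functions $F$ is a Blaschke product. Since $\tau$ eventually has no zeros in any given bounded set, it follows that $\tau'(0)\to0$. So $\tau\to1$ in the open half-plane, which settles the second term. As $b=(P_*^\#/P_*)\overline{\rho}/\rho$ on $\R$, we also get $cb-F\to0$ in the open half-plane. Finally, more than $a$ of the factors of $U$ are unaffected by the passage from $\bN$ to $\bN'$. Along a subsequence, $U$ is thus divisible by a fixed function $u_m^j$ with $j>a$, and the third term tends to zero as well. This proves the claim, and we fix $E$ and $(P,m)$ accordingly.

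{\em Step 4; the estimate.}
Let $g=cUb$ and $\varphi=\overline{g}\Theta$. From \eqref{eqnTheta}, \eqref{eqnBand} and \eqref{eqnE}, we obtain
\begin{align*}
 \varphi\,\overline{\omega}/\omega=oY\tau W\vartheta+\OO(\eps)=h+\OO(\eps), \qquad h=oY\tau\bigl(W_1+\E^{\I ak}W_2Z\bigr)\in H^\infty.
\end{align*}
Thus $h=(1-e)\varphi\,\overline{\omega}/\omega$ with $e=\OO(\eps)$, and we may assume that $|e|\leq1/10$. The function
\begin{align*}
 \psi=\varphi-\omega^2h=\varphi\bigl(1-|\omega|^2(1-e)\bigr)
\end{align*}
satisfies
\begin{align*}
 1-|\psi|^2=|\omega|^2\bigl(2\,\re(1-e)-|\omega|^2|1-e|^2\bigr)\geq|\omega|^2/4.
\end{align*}
Distinguishing whether $|\omega|^2\geq1/2$ or not, we infer that
\begin{align*}
 \log\frac{1}{1-|\psi|^2}\leq C\bigl(|\log\omega|^2+|e|^2\bigr).
\end{align*}
By \eqref{eqnOmega}, the integral of this function is at most $C\eps^2$. In particular, $\|\psi\|_2\leq C\eps$. For $\hat f=\sR(\Theta,g)$, Lemma~\ref{lemAAK} and \eqref{eqnOmega} now give
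\begin{align*}
 \|\hat f_--g\|_2+\|\hat f_+-h\|_2\leq C\eps.
\end{align*}
On the other hand, $\|h-oY\tau W\|_a=0$ and
\begin{align*}
 g-f_-&=U(cb-F)+U(F-f_-)+(U-1)f_-,\\
 oY\tau W-f_+&=(o-1)Y\tau W+Y(\tau-1)W+Y(1-U)W+\OO(\eps).
\end{align*}
Each term on the right has seminorm $\|\cdot\|_a$ at most $C\eps$. Since $\hat f$ agrees with $\Lambda(\Theta,\bN',P,m)$ up to the action of $\T$, the lemma follows once $\eps_0$ is small enough.
\end{proof}

We can now apply two results from infinite dimensional topology.

{\em Hanner's theorem} \cite{Ha}. A separable metric space $X$ is an absolute neighborhood retract if the following holds for every open cover. There are maps $X\to Y\to X$ through an absolute neighborhood retract $Y$ whose composition is joined to the identity by a homotopy, each track of which lies in a member of the cover.

{\em Toru\'nczyk's theorem} \cite{To}. A separable and completely metrizable absolute retract $X$ is homeomorphic to $\ell^2$ if the following holds for every open cover. Each sequence of maps from the Hilbert cube to $X$ is close, with respect to the cover, to a sequence of maps whose images form a discrete family.

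\begin{proof}[Proof of the theorem on Dirac operators]
It suffices to show that $\cZ$ is homeomorphic to $\ell^2$, both in the complex and in the real case. This space is separable, and it is completely metrizable by Lemma~\ref{lemDict}. Let $\mathsf{H}_t(f)$ be the image under $\Lambda$ of the point provided by Lemma~\ref{lemMain}, and put $\mathsf{H}_0(f)=f$. Since $d(\mathsf{H}_t(f),f)\leq t$, this is a homotopy.

Given an open cover, choose a continuous function $t\colon\cZ\to(0,1]$ such that the closed ball of radius $t(f)$ about each $f$ lies in a member of the cover. The map $f\mapsto\mathsf{H}_{t(f)}(f)$ factors through $\cP$, and $\mathsf{H}_{st(f)}(f)$ joins it to the identity within these balls. By Hanner's theorem, $\cZ$ is an absolute neighborhood retract. It is contractible because $\cP$ is, so it is an absolute retract.

To verify Toru\'nczyk's condition, put $a(f)=1/t(f)$. For $T>0$, let $G_T\colon\cZ\to\cZ$ be the map $f\mapsto\hat f$ obtained from Lemma~\ref{lemMain} with $t=t(f)$ and
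\begin{align*}
 N_j'=N_j+T\max\bigl(0,j-1-a(f)\bigr).
\end{align*}
It is continuous and moves each $f$ by at most $t(f)$. We claim that
\begin{align}\label{eqnEsc}
 \|G_T(f)_-\|_{a(f)+3}\to\infty, \qquad T\to\infty,
\end{align}
uniformly on compact sets. Otherwise, these seminorms are bounded along sequences $f_n\to f$ and $T_n\to\infty$. By Lemma~\ref{lemMain}, so are those of the functions $U_{\bN'}P^\#/P$. Along a subsequence, each $N_j'$ converges in $[0,\infty]$, and the limit is infinite for $j>a(f)+1$. By \eqref{eqnuN}, the functions $U_{\bN'}P^\#/P$ then converge to an element of $c\,\E^{\I jk}+H^2$ with $c\in\T$ and $0\leq j\leq a(f)+1$. The inverse transform of this limit has a point mass at $j$. But it is a weak limit of a bounded sequence in $L^2(-\infty,a(f)+2)$, a contradiction.

Now let $K_1,K_2,\ldots$ be the images of a sequence of maps from the Hilbert cube. By \eqref{eqnEsc}, we can choose $T_n$ inductively so that the seminorm in \eqref{eqnEsc} exceeds $n$ on $K_n$, and so that $G_{T_n}(K_n)$ misses the compact sets $G_{T_i}(K_i)$ with $i<n$. It remains to show that these disjoint compact sets form a locally finite family. Suppose that $G_{T_n}(f_n)\to f$ along a subsequence, where $f_n\in K_n$. If $t(f_n)\to0$ along a further subsequence, then $f_n\to f$ along it, which is impossible since $t(f)>0$. So $a(f_n)$ is bounded. But then some fixed seminorm of $G_{T_n}(f_n)_-$ tends to infinity, which is impossible as well.
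\end{proof}

\begin{proof}[Proof of the theorem on Schr\"odinger operators]
Let $\lambda_0=\min\sigma$ and $V\in\Iso(\sigma)$. A real distribution in $H^{-1}_\loc(\R)$ has a non-negative form \eqref{eqnForm} if and only if it equals $q'+q^2$ for some real $q\in L^2_\loc(\R)$; see \cite{KPST}. Thus
\begin{align}\label{eqnMiura}
 V=\lambda_0+q'+q^2, \qquad H_V=\lambda_0+L^*L,
\end{align}
where $L$ is the closure of $d/dx-q$. The ground state of $H_V$ spans the kernel of $L$, so it is $\exp\int_0^xq$. In particular, $q$ is unique.

The substitution $y_1=\psi-\I\chi$, $y_2=\psi+\I\chi$ turns the equations $L\psi=k\chi$, $L^*\chi=k\psi$ into \eqref{eqnDirac}. The kernel of $L^*$ is trivial, and the nonzero spectra of $L^*L$ and $LL^*$ agree. Hence \eqref{eqnMiura} is a bijection between $\Iso(\sigma)$ and the set of real $q\in\IsoD(\Sigma)$ for which $\exp\int_0^xq$ is square integrable, where
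\begin{align*}
 \Sigma=\bigl\{\pm\sqrt{\lambda-\lambda_0}\,\big|\,\lambda\in\sigma\bigr\}.
\end{align*}
The integrability condition says that the eigenfunction for $k=0$ has $y_1=y_2$, that is, $f_-(0)=1$. So this set is the space $\cZ$ of the real case.

The map $q\mapsto V$ is clearly continuous. Conversely, let $V_n\to V$ in $\Iso(\sigma)$, and choose primitives $S_n$ of $V_n-\lambda_0$ that converge in $L^2_\loc(\R)$. Then $(q_n-S_n)'=-q_n^2$. Testing this equation with squares of cutoff functions shows that $q_n$ is bounded in $L^2_\loc(\R)$. Hence $q_n-S_n$ has locally uniformly bounded variation, and $q_n$ is relatively compact in $L^2_\loc(\R)$. Every limit point satisfies \eqref{eqnMiura}, so it equals $q$. Thus $\Iso(\sigma)$ is homeomorphic to $\cZ$, and therefore to $\ell^2$.
\end{proof}

\begin{proof}[Proof of smoothing]
It suffices to construct the homotopy on $\cZ$. In the proof of Lemma~\ref{lemMain}, the numbers $N_j$ may be taken as large as we like, and the estimates use $\Theta$ only through \eqref{eqnTheta}. We will choose $\bN$ together with a function $\tilde\Theta\in\cW$, continuously in $p$, such that $\|\tilde\Theta-\Theta\|_\cX\leq\eps$ and $U_\bN^2$ divides $\tilde\Theta$. Then $\sR(\tilde\Theta,U_\bN b)$ is defined and continuous by Lemma~\ref{lemDiv}, and after normalization it is within distance $t$ of $f$. We will then show that its potential is smooth.

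By Lemma~\ref{lemU}, we may take the $N_j$ so large that $\Theta$ is within uniform distance $\eps$ of $U_\bN^4H^\infty$. Put $\Theta_0=\Theta$ and $J_j=u_{N_1}^2\cdots u_{N_j}^2$. Suppose that $\Theta_{j-1}\in\cW$ is divisible by $J_{j-1}$ and that $\|\Theta_{j-1}-\Theta\|_\cX\leq\eps$. Abbreviate $J=J_j$, and let $\Pi_J$ be the orthogonal projection onto $K_J$. For $\gamma\in K_J$, set
\begin{align*}
 \gamma'=\Pi_+\bigl(\overline{\Theta_{j-1}}\gamma\bigr)\in K_J, \qquad \gamma_1=\gamma-\Theta_{j-1}\gamma'\in K_{\Theta_{j-1}}, \qquad G=\gamma_1+\Theta_{j-1}\overline{\gamma_1}.
\end{align*}
Then $G\in H^2$ and $\Theta_{j-1}\overline{G}=G$. By \eqref{eqnBern}, we have $\|G\|_\cX\leq C\sqrt{j}\,\|\gamma\|_2$. Writing $\Theta_{j-1}\in J^2H^\infty+\Delta$ with $\|\Delta\|_\infty\leq2\eps$, we find that
\begin{align*}
 \Pi_JG=\gamma+\Pi_J(\Delta\overline{\gamma}-\Delta\gamma').
\end{align*}
The last term has norm at most $\|\gamma\|_2/2$. So a Neumann series, which is continuous in $p$, yields a unique $\gamma$ for which $-\Pi_JG$ equals the remainder of $\Theta_{j-1}$ upon division by $J$. This remainder tends to zero as $N_j\to\infty$, by Lemma~\ref{lemDiv}. We may thus choose $N_j$ continuously so that $\|G\|_\cX\leq2^{-j-2}\eps$. The function
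\begin{align*}
 \Theta_j=\frac{\Theta_{j-1}+G}{1+G}=1-\frac{1-\Theta_{j-1}}{1+G}
\end{align*}
belongs to $\cW$, is divisible by $J_j$, and satisfies $\|\Theta_j-\Theta_{j-1}\|_\cX\leq2^{-j}\eps$. The product of all factors $1+G$ converges uniformly and has no zeros, so the limit $\tilde\Theta$ belongs to $\cW$ and has the required properties.

Call a function {\em flat} if, for all $n$ and $a$, it can be written in some upper half-plane as $k^{-n}Y_1+\E^{\I ak}Y_2$ with bounded analytic functions $Y_1$ and $Y_2$. Since $u=\E^{\I k}+\OO(1/k)$, multiplying out sufficiently many factors shows that $U_\bN$ is flat. Hence so are $g=U_\bN b$ and $\varphi=\tilde\Theta/g$. In the proof of Lemma~\ref{lemAAK}, we may now take $r\in\overline{K_b}$, so $A$ and $B$ are rational. By \eqref{eqnPair}, the functions
\begin{align*}
 \hat f_++\frac{B}{A^\#}=\frac{\varphi}{A^\#D}, \qquad \hat f_-+\frac{B^\#}{A}=\frac{g}{A(A-gB)}
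\end{align*}
are flat. Thus the inverse transforms of $\hat f_\pm$ are smooth on $[0,\infty)$, and the potential $q$ is smooth on both closed half-lines.

Moreover, the formal expansions of $\hat f_+$ and $\hat f_-^\#$ in powers of $1/k$ coincide. With a variable base point, both functions obey the Riccati equation
\begin{align*}
 f'=q-2\I kf-\overline{q}f^2.
\end{align*}
In its formal solution, the coefficient of $(2\I k)^{-n-1}$ is $(-1)^nq^{(n)}$ plus a polynomial in lower derivatives of $q$ and $\overline{q}$. By induction, all one-sided derivatives of $q$ at zero agree. So $q$ is smooth on $\R$, and so is the potential $V$ in \eqref{eqnMiura}.

Finally, this homotopy shows that the inclusion of any subspace that contains all smooth elements is a homotopy equivalence, which gives the last assertion.
\end{proof}

\end{document}
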